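\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\def\f{\noindent}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}

\begin{document}
\title{The maximum spectral radius of graphs with given order, size and degree deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices, $m$ edges, average degree $d=\frac{2m}{n}$ and spectral radius $\rho(G)$, and let $s(G)=\sum_{v}|d_v-d|$ be its degree deviation. Zhang (2024) confirmed Nikiforov's conjecture that $\rho(G)-d\leq\sqrt{s(G)/2}$. We replace this inequality by an explicit bound $\rho(G)\leq\Phi(n,m,s(G))$ and determine all cases of equality. The new bound is optimal up to an additive constant over the whole range of the three parameters: for every $G$, some graph of the same order and size has degree deviation within $2$ of $s(G)$ and spectral radius greater than $\Phi(n,m,s(G))-2$. As a consequence of the bound, $\rho(G)-d\leq(1-\frac{1}{\sqrt n})\sqrt{s(G)/2}$, and this factor is best possible whenever $n$ is a square.
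\bigskip

\f{\bf Keywords:} spectral radius; degree deviation; irregularity; complete split graph.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. We write $\G(n,m)$ for the set of graphs with $n$ vertices and $m\geq1$ edges, $d=\frac{2m}{n}$ for their average degree, and $d_v$ for the degree of a vertex $v$. The {\em spectral radius} $\rho(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. The symbols $\cup$ and $\vee$ denote disjoint union and join. A graph $K_a\vee rK_1$ is a {\em complete split graph}. Standard facts on graph spectra can be found in \cite{BH}.

By a theorem of Collatz and Sinogowitz \cite{CS}, the difference $\rho(G)-d$ is nonnegative and vanishes exactly for regular graphs. Nikiforov \cite{N} compared it with the {\em degree deviation}
$$s(G)=\sum_{v\in V(G)}|d_v-d|.$$
He proved $\rho(G)-d\leq\sqrt{c\,s(G)}$ with $c=1$, and conjectured that $c=\frac12$ works for large $n$ and $m$. The constant was lowered to $\frac9{10}$ by Zhang \cite{Z1} and to $\frac23$ by Rautenbach and Werner \cite{RW1}. Finally, Zhang \cite{Z2} proved that every graph satisfies
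\begin{equation}\label{zhang}
\rho(G)-d\leq\sqrt{s(G)/2}.
\end{equation}
As far as we know, this is the best upper bound to date in terms of the degree deviation. For lower bounds, see \cite{N,RW2}.

Stars show that the constant in (\ref{zhang}) cannot be reduced. For given $n$, $m$ and $s(G)$, however, (\ref{zhang}) can overestimate $\rho(G)$ by a linear function of $n$. In this paper we find the correct bound for all values of these parameters.

Let $k=\lfloor d\rfloor$ and $\theta=d-k$. Let $w$ be the integer with $\binom w2\leq m<\binom{w+1}2$. The graph $C_{n,m}\in\G(n,m)$ consists of $K_w$, one further vertex joined to $m-\binom w2$ of its vertices (if this number is positive), and isolated vertices. Rowlinson \cite{R} showed that it has the largest spectral radius in $\G(n,m)$. Put
$$s^*=s(C_{n,m}).$$
For real $t\geq0$, let $\F_t$ be the family of graphs having a component $C$ of order $|C|\geq t+1$ such that each vertex of $C$ has degree $t$ or $|C|-1$, and each vertex outside $C$ has degree at most $t$.

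\begin{theorem}\label{main1}
Let $G\in\G(n,m)$ and $s=s(G)$.

\f{\rm (i)} We have
$$\rho(G)\leq\Phi_1:=\frac{d-1+\sqrt{(d+1)^2+2s}}{2},$$
with equality if and only if $G\in\F_d$.

\f{\rm (ii)} If $\theta>0$, then
$$\rho(G)\leq\Phi_2:=\frac{k+\sqrt{(k+2)^2+2s/\theta-4(1-\theta)n}}{2},$$
with equality if and only if $G\in\F_{k+1}$ and $G$ has minimum degree at least $k$.

\f{\rm (iii)} If $s>s^*$, then
$$\rho(G)\leq\Phi_3:=\frac{\alpha-1+\sqrt{4m+1-\alpha^2}}{2},\quad\mbox{where }\ \alpha=d+\tfrac12-\sqrt{(d+\tfrac12)^2+s-2m},$$
with equality if and only if $G$ is a complete split graph, possibly together with isolated vertices.
\end{theorem}

Part (i) says that $(\rho(G)+1)(\rho(G)-d)\leq s/2$. It already sharpens (\ref{zhang}) for every $n$.

\begin{cor}\label{cor}
Every $G\in\G(n,m)$ satisfies
$$\rho(G)-d\leq\Big(1-\frac1{\sqrt n}\Big)\sqrt{s(G)/2}.$$
Equality holds if and only if $G$ is regular, or $n=q^2$ and $G=K_q\cup(n-q)K_1$.
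\end{cor}

Our second theorem shows that the three bounds together give the whole answer, up to an additive constant. Put $\Phi_2=\infty$ when $\theta=0$, and define
$$\Phi(n,m,s)=\begin{cases}\min\{\Phi_1,\Phi_2\}&\mbox{if }s\leq s^*,\\ \Phi_3&\mbox{if }s>s^*.\end{cases}$$

\begin{theorem}\label{main2}
Let $G\in\G(n,m)$ and $s=s(G)$. Then there is a graph $H\in\G(n,m)$ with
$$|s(H)-s|<2\qquad\mbox{and}\qquad\rho(H)>\Phi(n,m,s)-2.$$
Moreover, $H$ can be chosen with $s(H)\leq s$ if $s\leq s^*$, and with $s(H)\geq s$ if $s>s^*$.
\end{theorem}

No assumption is made on the order or the density of $G$. If $d$ is an integer, then all degree deviations are even integers, so $s(H)=s$. For general $d$ the tolerance in $s$ is necessary, as we show at the end of Section 3. We do not claim that the error $2$ in $\rho(H)$ is the least possible.

Each of the three bounds is needed. If $d=\frac52$ and all degrees are $2$ or $3$, then $\Phi_2=3$, while $\Phi_1\sim\frac12\sqrt n$. For dense graphs, with $d\sim xn$ and $s\sim yn^2$, we have $s^*\sim2x(1-\sqrt x)n^2$, and
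$$\frac{\Phi}{n}\to\begin{cases}\frac12\big(x+\sqrt{x^2+2y}\big)&\mbox{if }0<y<2x(1-\sqrt x),\\[1mm]
\frac12\big(a+\sqrt{2x-a^2}\big),\ \ a=x-\sqrt{y-x(1-x)},&\mbox{if }y>2x(1-\sqrt x).\end{cases}$$
The second range occurs for $\frac12<x<1$, where complete split graphs have larger deviation than $C_{n,m}$ (compare Haviland \cite{H}). For such $x$ the maximum spectral radius first increases with $y$, and then jumps down at the threshold.

Several ingredients come from earlier work. Lemma \ref{excess} is a version, for real thresholds and possibly disconnected graphs, of the degree sequence bound of Liu and Weng \cite{LW}. Its case $t=0$ is Stanley's inequality \cite{S}, and its case $t=\lceil d\rceil$ is essentially the main step in \cite{Z2}. Parts (i) and (ii) of Theorem \ref{main1} are short consequences of this lemma, so the main new points are part (iii) and Theorem \ref{main2}. The formula for $s(G)$ in Lemma \ref{partition} appears in \cite{RW2}. Applying the eigenvalue equation twice at a largest entry goes back to \cite{FMS} and is also used in \cite{RW1}. The shifting in Lemma \ref{adjust}(b) is that of Brualdi and Hoffman \cite{BrH}.

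\section{The Proof of Theorem \ref{main1}}

Write $y_+=\max\{y,0\}$ and $\sigma_t(G)=\sum_v(d_v-t)_+$. The numbers $d_v-d$ sum to zero, so
$$\tfrac12s(G)=\sigma_d(G)=\sum_v(d-d_v)_+.$$
Degrees are integers, so $\sigma_t(G)$ is affine in $t$ on $[k,k+1]$. Hence
\begin{equation}\label{affine}
\tfrac12s(G)=(1-\theta)\sigma_k(G)+\theta\sigma_{k+1}(G).
\end{equation}
Also $\sigma_k(G)\geq\sum_v(d_v-k)=\theta n$, with equality exactly when all degrees are at least $k$.

In this section $\rho=\rho(G)$, and $\mathbf x=(x_v)$ is a nonnegative eigenvector for $\rho$ that is positive on one component $C$ and zero elsewhere. We scale it so that its largest entry is $x_u=1$. Then $\rho x_v\leq d_v$ for all $v$, and in particular $d_u\geq\rho$.

\begin{lem}\label{excess}
For every graph $G$ and every real $t\geq0$,
$$(\rho+1)(\rho-t)\leq\sigma_t(G),$$
with equality if and only if $G\in\F_t$.
\end{lem}

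\f{\bf Proof}. A graph in $\F_t$ has a component of minimum degree at least $t$. So if $t>\rho$, then $G\notin\F_t$, and the inequality is strict. If $t=\rho$, then equality means that the maximum degree is $\rho$. This holds exactly when some component is $\rho$-regular and no degree exceeds $\rho$, that is, when $G\in\F_\rho$.

Let $t<\rho$. We have $\sum_vx_v\geq x_u+\sum_{v\sim u}x_v=\rho+1$. Summing the eigenvalue equations gives $\rho\sum_vx_v=\sum_vd_vx_v$. Therefore
$$(\rho+1)(\rho-t)\leq(\rho-t)\sum_vx_v=\sum_v(d_v-t)x_v\leq\sigma_t(G).$$
Equality holds if and only if $u$ is adjacent to all other vertices of $C$, $x_v=1$ whenever $d_v>t$, and $x_v=0$ whenever $d_v<t$. Under the first of these conditions $\sum_vx_v=\rho+1$, and then the identity $(\rho+1)x_v=x_v+\sum_{y\sim v}x_y$ shows that $x_v=1$ exactly when $v$ is a vertex of $C$ of degree $|C|-1$. So equality implies $G\in\F_t$.

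Conversely, let $G\in\F_t$. Its distinguished component is $C$, because the others have spectral radius at most $t$. As $d_u\geq\rho>t$, we have $d_u=|C|-1$, and the three conditions follow.\hfill$\Box$

\medskip

Let $P$ be the set of vertices of degree greater than $d$, let $Q=V(G)\setminus P$, and let $p=|P|$. Define
$$h(x)=x^2-(2d+1)x+2m.$$
For a vertex set $U$, let $e(U)$ and $\bar e(U)$ count the edges and the non-edges inside $U$.

\begin{lem}\label{partition}
Let $G\in\G(n,m)$ and $U\subseteq V(G)$. Then
$$s(G)\geq h(|U|)-2\bar e(U)-2e(V(G)\setminus U),$$
with equality for $U=P$. In particular, $s(G)\leq h(p)$, with equality if and only if $P$ is a clique and $Q$ is independent.
\end{lem}

\f{\bf Proof}. Let $W=V(G)\setminus U$. Then
$$s(G)\geq\sum_{v\in U}(d_v-d)-\sum_{v\in W}(d_v-d)=2e(U)-2e(W)-2d|U|+2m,$$
with equality for $U=P$. Now substitute $2e(U)=|U|(|U|-1)-2\bar e(U)$.\hfill$\Box$

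\begin{lem}\label{few}
Let $G\in\G(n,m)$ with $s=s(G)>s^*$. Then the number $\alpha$ in Theorem \ref{main1} is the smaller of two real roots of $h(x)=s$, and
$$1\leq p\leq\alpha<\min\{w,\,2d+1-w\}.$$
\end{lem}

\f{\bf Proof}. The graph $C_{n,m}$ has at least $n-w-1$ isolated vertices, so $s^*\geq2d(n-w-1)$. On the other hand, $s=2\sum_{v\in Q}(d-d_v)\leq2d(n-p)$. Thus $p\leq w$. Also $p\geq1$, since $s>0$.

Applying Lemma \ref{partition} to $G$, and to $C_{n,m}$ with $U=V(K_w)$, gives
$$h(p)\geq s>s^*\geq h(w).$$
So $h(x)=s$ has two real roots, namely $\alpha$ and $2d+1-\alpha$, and $w$ lies strictly between them. Since $p\leq w$ and $h(p)\geq s$, we get $p\leq\alpha$.\hfill$\Box$

\medskip

\f{\bf Proof of Theorem \ref{main1}}.
(i) The number $\Phi_1$ is the larger root of $(x+1)(x-d)=s/2$. Apply Lemma \ref{excess} with $t=d$.

(ii) By Lemma \ref{excess} and (\ref{affine}),
$$(\rho+1)(\rho-k-1)\leq\sigma_{k+1}(G)\leq\frac{s}{2\theta}-(1-\theta)n.$$
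The first inequality is tight exactly when $G\in\F_{k+1}$, and the second exactly when all degrees are at least $k$. The claim follows, because $\Phi_2$ is the larger root of $(x+1)(x-k-1)=\frac s{2\theta}-(1-\theta)n$.

(iii) Since $s>0$, we have $d_u\geq\rho>d$, so $u\in P$. Use $\rho x_v\leq\rho$ for $v\in P$ and $\rho x_v\leq d_v$ for $v\in Q$. This gives
\begin{equation}\label{two}
\rho^2=\sum_{v\sim u}\rho x_v\leq(p-1)\rho+\sum_{v\in Q}d_v=(p-1)\rho+d(n-p)-\frac s2.
\end{equation}
By Lemma \ref{few},
$$\rho^2+\rho\leq p(\rho-d)+2m-\frac s2\leq\alpha(\rho-d)+2m-\frac s2.$$
Substituting $\frac s2=\frac12h(\alpha)=\binom\alpha2-\alpha d+m$, we obtain
\begin{equation}\label{third}
\rho^2-(\alpha-1)\rho\leq m-\binom\alpha2.
\end{equation}
The right side is positive because $1\leq\alpha<w$. The positive root of the corresponding equation is $\Phi_3$. Hence $\rho\leq\Phi_3$.

Suppose that equality holds. Then $p=\alpha$, so $P$ is a clique and $Q$ is independent by Lemma \ref{partition}. Equality in (\ref{two}) forces $x_v=1$ for all $v\in P$, and forces $u$ to be adjacent to every non-isolated vertex of $Q$. Any vertex of $P$ can therefore play the role of $u$. So $G$ is a complete split graph together with isolated vertices.

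Conversely, let $G=(K_a\vee rK_1)\cup zK_1$ with $s>s^*$. Then $r\geq2$, since otherwise $G=C_{n,m}$. Thus $m<\binom{a+r}2$, and $a+r>w>p$. It follows that $P=V(K_a)$. Hence $s=h(a)$, and $a=\alpha$ by Lemma \ref{few}. Finally $\rho^2-(a-1)\rho=ar=m-\binom a2$, which is equality in (\ref{third}).\hfill$\Box$

\medskip

\f{\bf Proof of Corollary \ref{cor}}. Lemma \ref{excess} with $t=0$ gives $d\geq\rho(\rho+1)/n$. Hence
$$\frac{\rho-d}{\rho+1}\leq1+\frac1n-\frac1{\rho+1}-\frac{\rho+1}{n}\leq\Big(1-\frac1{\sqrt n}\Big)^2.$$
Multiply this by $(\rho+1)(\rho-d)\leq s(G)/2$ and take square roots. If $G$ is not regular, then equality requires $G\in\F_0$ and $\rho+1=\sqrt n$. That is, $G=K_q\cup(n-q)K_1$ with $n=q^2$. These graphs lie in $\F_d$, so they do give equality, as do regular graphs.\hfill$\Box$

\section{The Proof of Theorem \ref{main2}}

Call a graph {\em almost regular} if its degrees differ by at most one. Such a graph exists for every order $\ell$ and every size between $0$ and $\binom\ell2$: take one that minimizes the sum of the squared degrees.

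The spectral radius of a graph is at least the largest eigenvalue of any quotient matrix of a subgraph (see \cite[Chapter 2]{BH}). So if $H$ contains $K_a\vee R$, where $a\geq0$ and $R$ has $r\geq1$ vertices and average degree $\gamma$, then
\begin{equation}\label{quot}
(\rho(H)-a+1)(\rho(H)-\gamma)\geq ar.
\end{equation}

The next lemma lets us raise the degree deviation to a prescribed level.

\begin{lem}\label{adjust}
Let $H_0\in\G(n,m)$ and $s\geq s(H_0)$.

\f{\rm (a)} If $s\leq s^*$ and $H_0$ contains $K_N$, then some $H\in\G(n,m)$ contains $K_N$ and satisfies $s-2<s(H)\leq s$.

\f{\rm (b)} If $s\leq d(n-1-d)$, then some $H\in\G(n,m)$ satisfies $\rho(H)\geq\rho(H_0)$ and $s-2<s(H)\leq s$.
\end{lem}

\f{\bf Proof}. A {\em rotation} replaces an edge by a non-edge that shares an end with it. It changes the degree deviation by at most $2$. Suppose that a sequence of rotations leads from $H_0$ to a graph of deviation greater than $s-2$. Then the first graph $H$ of the sequence with $s(H)>s-2$ has $s(H)\leq s$. It remains to find suitable sequences.

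(a) Let $U$ be an $N$-clique of $H_0$. Since $N\leq w$, we may place $C_{n,m}$ on $V(H_0)$ so that $U$ is a clique of it too. We transform $H_0$ into $C_{n,m}$ by repeatedly replacing an edge $uv$ by a non-edge $yz$, where $v,y\notin U$. If the two pairs meet, this is a rotation. Otherwise it is the result of two rotations: $uv\to vy$ and then $vy\to yz$ if $vy$ is a non-edge, and the same two in the opposite order if $vy$ is an edge. The clique $U$ is never touched, and the last graph has deviation $s^*\geq s$.

(b) Let $\mathbf x$ be a nonnegative unit eigenvector for $\rho(H_0)$, and label the vertices so that $x_1\geq\dots\geq x_n$. As long as there are $i<j$ and $v\notin\{i,j\}$ such that $vj$ is an edge and $vi$ is not, rotate $vj$ to $vi$. This never decreases $\mathbf x^TA\mathbf x$, so every graph in the sequence has spectral radius at least $\rho(H_0)$. The process ends, because the total of the labels over all edges decreases.

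In the last graph, let $j$ be maximal such that $\{1,\dots,j\}$ is a clique. An edge among the remaining vertices would force $j+1$ to be adjacent to all of $1,\dots,j$. So the remaining vertices are independent. By Lemma \ref{partition}, the deviation of this graph is at least
$$h(j)\geq2m-(d+\tfrac12)^2=d(n-1-d)-\tfrac14>s-2.$$
This proves (b).\hfill$\Box$

\medskip

\f{\bf Proof of Theorem \ref{main2}}.
Write $\Phi=\Phi(n,m,s)$, $\sigma=s/2$ and $\bar d=n-1-d$. If $\Phi<d+2$, then $H=G$ works. So assume that $\Phi\geq d+2$.

We have $w>d$: this is clear if $w=n$, and otherwise $dn<w(w+1)\leq wn$. The graph $C_{n,m}$ contains $K_w$, and it has at most $w+1$ non-isolated vertices, each of degree at most $w$. Hence
\begin{equation}\label{sstar}
w(w-1-d)\leq\tfrac12s^*\leq(w+1)(w-d).
\end{equation}

In Cases 1--3 below we assume that $s\leq s^*$. Then $\Phi\leq\Phi_1$ and $\Phi\leq\Phi_2$, so
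\begin{equation}\label{phi}
(\Phi+1)(\Phi-d)\leq\sigma,\qquad(\Phi+1)(\Phi-k-1)\leq\frac\sigma\theta-(1-\theta)n\quad\mbox{if }\theta>0.
\end{equation}
Let $N=\lfloor\Phi\rfloor$. By (\ref{sstar}) and (\ref{phi}), $N\leq\Phi\leq w$, so $\binom N2\leq m$. Also $N-1>d$, which implies $N<n$. Any graph containing $K_N$ has spectral radius at least $N-1>\Phi-2$. So in Cases 1 and 2 it suffices, by Lemma \ref{adjust}(a), to find $H_0\in\G(n,m)$ that contains $K_N$ and has $s(H_0)\leq s$.

\medskip

\f{\bf Case 1}. $s\leq s^*$ and $m\leq\binom N2+\binom{n-N}2$.

Let $H_0=K_N\cup R$, where $R$ is almost regular with $n-N$ vertices and $m-\binom N2$ edges. The average degree of $R$ is less than $d$. If no degree in $R$ exceeds $d$, then $\frac12s(H_0)=N(N-1-d)\leq\sigma$ by (\ref{phi}). Otherwise $\theta>0$ and all degrees in $R$ are $k$ or $k+1$. Then (\ref{affine}) and (\ref{phi}) give
$$\tfrac12s(H_0)=(1-\theta)\theta n+\theta N(N-k-2)\leq\sigma.$$

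\medskip

In Cases 2 and 3 we have $m>\binom N2+\binom{n-N}2\geq\frac{n^2}4-\frac n2$. Together with (\ref{phi}), this gives
\begin{equation}\label{dense}
n<2d+2\qquad\mbox{and}\qquad\sigma\geq2(d+3)>n.
\end{equation}

\f{\bf Case 2}. $d\bar d\leq s\leq s^*$ and $m>\binom N2+\binom{n-N}2$.

Form $H_0$ from $K_N\cup K_{n-N}$ by adding the remaining edges between the two cliques, so that the degrees of the vertices of $K_{n-N}$ differ by at most one. If one of these degrees exceeds $d$, then all degrees of $H_0$ exceed $d-1$, and $\frac12s(H_0)\leq n<\sigma$. Otherwise Lemma \ref{partition} gives
$$s(H_0)=h(N)-(n-N)(n-N-1)=(2N-n)\bar d.$$
If $2N-n\leq d$, this is at most $d\bar d\leq s$. If $2N-n>d$, then $2(N-d)>\bar d$, and (\ref{phi}) yields $s\geq2N(N-d)>N\bar d\geq s(H_0)$.

\medskip

\f{\bf Case 3}. $s\leq s^*$, $s<d\bar d$ and $m>\binom N2+\binom{n-N}2$.

By Lemma \ref{adjust}(b), it suffices to find $H_0\in\G(n,m)$ with $s(H_0)\leq s$ and $\rho(H_0)>\Phi-2$. Write $\sigma=zd+r$, where $z$ is an integer and $0\leq r<d$. Put $\ell=n-z$ and $g=\ell-1-d=\bar d-z$. Then $dg=d\bar d-zd>\sigma$, so $g>0$. Define
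$$a=\Big\lfloor\frac{\sigma-n}{g}\Big\rfloor,\qquad X=zd-ag,\qquad\beta=d+\frac X{\ell-a}.$$
Then $0\leq a<d<\ell$, and
\begin{equation}\label{X}
0<n-r\leq X<n-r+g.
\end{equation}
Also $X<(d-a)g<(\ell-a)g$. Hence $a<d<\beta<\ell-1$. Moreover,
$$a(\ell-1)+(\ell-a)\beta=d\ell+ag+X=2m.$$
So there is an almost regular graph $R$ with $\ell-a$ vertices and $m-\binom a2-a(\ell-a)$ edges, and its average degree is $\beta-a$. Let
$$H_0=(K_a\vee R)\cup zK_1\in\G(n,m).$$
In $H_0$, the vertices of $K_a$ have degree greater than $d$, and those of $R$ have degree greater than $\beta-1$. By (\ref{X}),
$$\tfrac12s(H_0)\leq zd+(\ell-a)(d+1-\beta)_+=zd+(\ell-a-X)_+\leq zd+r=\sigma.$$

Let $\rho=\rho(H_0)$. Inequality (\ref{quot}) says that $(\rho-a+1)(\rho-\beta+a)\geq a(\ell-a)$. This rearranges to
$$(\rho+1)(\rho-d)\geq ag+X\,\frac{\rho+1-a}{\ell-a}.$$
The spectral radius is at least the average degree of $K_a\vee R$. Since $\beta+1>\ell/2$ by (\ref{dense}), we get
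$$\rho+1\geq\frac{2m}\ell+1=a+\frac{(\ell-a)(\beta+1)}\ell>a+\frac{\ell-a}2.$$
Using (\ref{X}) and $r+g<n$, we conclude that
$$(\rho+1)(\rho-d)\geq ag+\frac X2=\sigma-r-\frac X2>\sigma-\frac{n+r+g}2>\sigma-n.$$
On the other hand, (\ref{phi}) and (\ref{dense}) give
$$(\Phi-1)(\Phi-2-d)=(\Phi+1)(\Phi-d)-2(2\Phi-d-1)\leq\sigma-2(d+3)<\sigma-n.$$
The function $(x+1)(x-d)$ is increasing for $x\geq d$, so $\rho>\Phi-2$.

\medskip

\f{\bf Case 4}. $s>s^*$.

Here $\Phi=\Phi_3$. By the Cauchy--Schwarz inequality and $m<\binom{w+1}2$,
$$d+2\leq\Phi\leq\frac{\sqrt{8m+2}-1}2<w.$$
Let $a=\lfloor\alpha\rfloor$. Lemma \ref{few} gives $1\leq p\leq a\leq\alpha<d-1$, where $p$ refers to $G$. Also $\sigma>w>a$ by (\ref{sstar}). The function $h$ decreases on $[a,a+1]$, so $h(a+1)<s\leq h(a)$. Note that $h(a)-h(a+1)=2(d-a)$. Define the integers
$$c=\Big\lfloor\frac{h(a)-s}2\Big\rfloor,\qquad b=m-\binom a2-c.$$
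Then $0\leq c<d-a$, and the number
$$T=a(a-1)+b-ad=\tfrac12h(a)-c$$
satisfies $\sigma\leq T<\sigma+1$. We have $b=T+a(d+1-a)>a$. Since $\sigma\leq p\bar d\leq a\bar d$, we also have $b<a(n-a)+1$, that is, $b\leq a(n-a)$.

Construct $H\in\G(n,m)$ from a clique $U$ of order $a$ and a set $W$ of $n-a$ further vertices. Join $\lfloor b/a\rfloor$ vertices of $W$ to all of $U$. If $a$ does not divide $b$, join one more vertex of $W$ to $b-a\lfloor b/a\rfloor$ vertices of $U$. Finally, place $c$ edges inside $W$, which is possible because $c<|W|-1$.

Each vertex of $W$ has degree at most $a+c<d$. The degrees in $U$ differ by at most one and have average $d+T/a>d+1$, so they all exceed $d$. Hence $s(H)=2T$, and $s\leq s(H)<s+2$.

Let $\rho=\rho(H)$ and $f(x)=x^2-(a-1)x$. By (\ref{quot}), $f(\rho)\geq a\lfloor b/a\rfloor>b-a$. Since $\Phi$ gives equality in (\ref{third}),
$$f(\Phi)=(\alpha-a)\Phi+m-\binom\alpha2\leq\Phi+m-\binom a2=\Phi+b+c.$$
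Therefore
$$(\Phi-\rho)(\Phi+\rho-a+1)=f(\Phi)-f(\rho)<\Phi+a+c<2\Phi.$$
As $\rho\geq a-1$, the second factor on the left is at least $\Phi$. Thus $\Phi-\rho<2$, and the theorem follows.\hfill$\Box$

\medskip

\f{\bf Remark}. In general one cannot require $s(H)=s$ in Theorem \ref{main2}, because the fractional part of $s/2$ may determine how many vertices have degree above $d$. Let $n$ be large and odd, $m=\frac{n^2-1}4$ and $q=\lfloor n/4\rfloor$. Let $G=K_q\vee R\in\G(n,m)$ with $R$ almost regular. Then $s=2q(n-1-d)\sim n^2/4$. So $s<s^*$, and $\Phi=\Phi_1$.

Suppose that $H\in\G(n,m)$ has $s(H)=s$ and has $p$ vertices of degree above $d$. Then $s/2+pd$ is an integer, and hence so is $(p-q)d$. Since $2m$ and $n$ are coprime, $p=q$. The value of $s$ now forces these $q$ vertices to have degree $n-1$. Let $\rho=\rho(H)$, and scale the Perron vector of $H$ to have largest entry $1$. Its entries sum to $\rho+1$, and each is at least $q/n$. Hence
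$$(\rho+1)(\rho-d)=\sum_v(d_v-d)x_v\leq\Big(1-\frac qn\Big)\frac s2,$$
and $\Phi-\rho$ is of order $n$.

\end{document}
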